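\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\sts}{{\mathsf s}}
\newcommand{\stt}{{\mathsf t}}
\newcommand{\stu}{{\mathsf u}}
\newcommand{\mm}{\widetilde m}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A leading term proof of the cellular second fundamental theorem
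of invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bowman, Enyang and Goodman which
provides integral Murphy bases for the image and the kernel of the Brauer
algebra acting on symplectic or orthogonal tensor space. The proof rests on
one leading term computation in a product of exterior powers. It uses neither
Schur--Weyl duality nor semisimplicity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a vector space with a symplectic or orthogonal form. The Brauer
algebra $B_r$ acts on $V^{\otimes r}$ \cite{Br}, and the second fundamental
theorem of invariant theory describes the kernel of this action. Bowman,
Enyang and Goodman \cite[Theorems 7.9, 7.11, 8.12 and 8.14]{BEG} gave such a
description in terms of the Murphy basis of $B_r$, which is indexed by pairs
of paths in Young's lattice. They showed that the elements indexed by
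``permissible'' pairs map to a cellular basis of the image, that the other
elements can be modified to give a basis of the kernel, and that the kernel is
generated by the diagrammatic Pfaffians or minors of \cite{Ga}. This holds over
$\ZZ$ and over every field, apart from characteristic $2$ in the orthogonal
case.

Their proof has several substantial inputs. The Murphy basis comes from the
theory of the Jones basic construction \cite{EG}. Its modification is
controlled by a triangularity theorem for seminormal bases \cite{BEG2}. Linear
independence in the image is deduced from Wenzl's dimension formula \cite{We}
in characteristic zero, and from the Schur--Weyl dualities of \cite{DDH,DH} in
positive characteristic.

In this paper we prove the same statements, for the same elements, without any
of these inputs (Theorem~\ref{main}). The only fact about tensor space that we
import is that Brauer diagrams act on it. The idea is as follows. A path $\stt$
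ending at $\la$ determines a tensor $h_\stt$, obtained by applying half of a
Murphy element to the product of the wedges
$v_1\wedge\dots\wedge v_{\la'_j}$. The leading term of $h_\stt$ has coefficient
$\pm1$, and it lists the rows in which $\stt$ adds or removes boxes. On its
highest weight space, the Murphy element $m_{\sts\stt}$ acts as the rank one
matrix $\pm h_\sts\tr h_\stt$. We use these two observations twice. In $V$
itself they give linear independence in the image, in all characteristics at
once. In auxiliary spaces of large dimension they show that the Murphy elements
form a cellular basis of $B_r$, and that the modification is unitriangular.

The results of \cite{BEG} are derived there from an abstract theorem on
quotient towers \cite[Theorem 2.7]{BEG}. We do not need that theorem, but we
include a short proof of it, again without semisimplicity
(Theorem~\ref{towers}). One point in its statement requires an amendment. The
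modified basis elements are defined using denominators, and in the abstract
setting they may have to be corrected by higher terms to become integral
(Remark~\ref{counter}). For the Brauer algebras we prove that no correction is
needed. We do not revisit the supplements of \cite{BEG} on seminormal forms, or
its appendices on general linear groups.

The method has well known antecedents. Half of a Murphy element is a light
ladder in the sense of Elias \cite{El}, whose construction follows Libedinsky's
light leaves \cite{Li}. The idea of proving linear independence by triangular
evaluation on tensors is taken from \cite{El}; see \cite{Bo} for type $C_2$.
Cellular bases are analysed through highest weight spaces in \cite{AST}.
Highest weight tensors built from wedges and copies of the invariant form go
back to Weyl \cite{Wey}; see also \cite{BLR}. A Temperley--Lieb analogue of our
unitriangularity statement is \cite[Proposition 2.18]{MSS}. Rubey and Westbury
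\cite{RW} gave a combinatorial proof of the symplectic second fundamental
theorem using a different basis, consisting of matchings with restricted
crossings. Our contribution is to show that the leading term method applies
directly to the Murphy elements, including those for the long columns that
occur in the orthogonal case, and that it yields the whole theorem.

\medskip\noindent{\bf Outline.}
Section~\ref{s:cell} gives a criterion for a cellular basis to descend to a
quotient. Its last subsection, on quotient towers, is not used afterwards.
Section~\ref{s:murphy} defines the Murphy elements. Section~\ref{s:tensor}
contains the leading term computation and its consequences. In
Section~\ref{s:kernel} we construct the basis of the kernel and prove the main
theorem. Numbered references to \cite{BEG} are to its arXiv version.

\section{Quotients of cellular algebras}\label{s:cell}

\subsection{Cellular algebras}
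Let $A$ be an algebra with involution $*$ over a commutative ring $S$. Let
$\{m_{\sts\stt}\}$ be a basis of $A$ indexed by pairs $\sts,\stt$ of the same
\emph{shape} $\la$, where $\la$ runs over a finite poset. Write $A^{\rhd\la}$
for the span of the basis elements of shapes $\mu\rhd\la$. The basis is
\emph{cellular} \cite{GL}, \cite[Definition 1.1]{BEG} if, for all $a\in A$,
\[
m_{\sts\stt}\,a\equiv\sum_\stu c_{\stt\stu}(a)\,m_{\sts\stu}
\quad\text{and}\quad m_{\sts\stt}^*\equiv m_{\stt\sts}\pmod{A^{\rhd\la}},
\]
with coefficients independent of $\sts$. The \emph{cell module} $\Delta(\la)$
has basis $\{m_\stt\}$ and action $m_\stt a=\sum c_{\stt\stu}(a)m_\stu$. Extend
$m_\sts\boxtimes m_\stt=m_{\sts\stt}$ to a bilinear map
$\Delta(\la)\times\Delta(\la)\to A$. The axioms then read
\begin{equation}\label{box}
a^*(x\boxtimes y)\,b\equiv xa\boxtimes yb,\qquad
(x\boxtimes y)^*\equiv y\boxtimes x\pmod{A^{\rhd\la}}.
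\end{equation}

Choose another basis $\{\mm_\stt\}$ of each cell module, and elements
$\mm_{\sts\stt}\equiv\mm_\sts\boxtimes\mm_\stt\pmod{A^{\rhd\la}}$. The
transition matrix from $\{m_{\sts\stt}\}$ to $\{\mm_{\sts\stt}\}$ is block
triangular with invertible diagonal blocks. By \eqref{box},
$\{\mm_{\sts\stt}\}$ is therefore a cellular basis with the same cell ideals
and cell modules; compare \cite[Lemma 2.3]{GG}. We call such a basis
\emph{equivalent} to the original one.

\subsection{A criterion for cellularity of a quotient}
Let $\phi:A\to Q$ be a surjective homomorphism and let $I\subseteq\ker\phi$ be
an ideal. Suppose that some of the indices $\stt$ are designated
\emph{permissible}, and call a pair permissible if both its members are.
Consider two conditions.
\begin{enumerate}[label=(S\arabic*)]
\item Each $\Delta(\la)$ has a basis $\{\mm_\stt\}$ such that
$\mm_\stt=m_\stt$ for permissible $\stt$, and
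$\mm_\sts\boxtimes\mm_\stt\in I+A^{\rhd\la}$ for every non-permissible pair.
\item The elements $\phi(m_{\sts\stt})$, for permissible pairs, are linearly
independent.
\end{enumerate}
Given (S1), a \emph{system of lifts} is a family
$\mm_{\sts\stt}\equiv\mm_\sts\boxtimes\mm_\stt\pmod{A^{\rhd\la}}$ such that
$\mm_{\sts\stt}=m_{\sts\stt}$ for permissible pairs and
$\mm_{\sts\stt}\in\ker\phi$ for all other pairs.

\begin{prop}\label{split}
Assume {\rm(S1)}. Then systems of lifts exist, and the $\phi(m_{\sts\stt})$ for
permissible pairs span $Q$. If {\rm(S2)} also holds, then:
\begin{enumerate}[label={\rm(\arabic*)}]
\item Every system of lifts is a cellular basis of $A$ equivalent to
$\{m_{\sts\stt}\}$, and its non-permissible members form a basis of $\ker\phi$.
\item $\ker\phi=I$.
\item If $I^*=I$, the $\phi(m_{\sts\stt})$ for permissible pairs form a
cellular basis of $Q$. Its cell modules are the quotients of the $\Delta(\la)$
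by the span of the non-permissible $\mm_\stt$.
\end{enumerate}
\end{prop}

\begin{proof}
By (S1) there is a system of lifts whose non-permissible members lie in $I$.
Any system of lifts is an equivalent cellular basis, as noted above. Its
non-permissible members are killed by $\phi$, so the images of the others span
$Q$. If these images are independent, the non-permissible members span
$\ker\phi$. This proves (1), and the system chosen in $I$ gives (2). For (3),
apply $\phi$ to the cellular relations for $\{\mm_{\sts\stt}\}$ and delete the
terms which vanish.
\end{proof}

\subsection{Quotient towers}
Let $S$ be an integral domain with field of fractions $K$. Let
$S=A_0\subseteq A_1\subseteq\cdots$ be cellular algebras with compatible
involutions, and write $A_r^K=A_r\otimes_SK$. The shapes of $A_r$ are the
vertices at level $r$ of a graph, and we assume the following.
\begin{enumerate}[label=(T\arabic*)]
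\item Each $\Delta(\la)$ has a generator $g_\la$, and there is an element
$m_\la=m_\la^*\equiv g_\la\boxtimes g_\la\pmod{A_r^{\rhd\la}}$. At level $0$
both are $1$.
\item As an $A_{r-1}$-module, $\Delta(\la)$ has a filtration with one
subquotient $\Delta(\mu)$ for each edge $\mu\to\la$. Elements
$d_{\mu\to\la}\in A_r$ are chosen so that $g_\la d_{\mu\to\la}$ lifts $g_\mu$.
\item There are $u_{\mu\to\la}\in A_r$ with
$m_\la d_{\mu\to\la}=u_{\mu\to\la}^*m_\mu$.
\end{enumerate}
These hold in every specialization of a tower satisfying the axioms (D1)--(D6)
of \cite{BEG}, in which the branching factors $d_{\mu\to\la}$ are defined by
(T2).

If $\stt$ is a path from level $0$ with last edge $\mu\to\la$, let $\stt^-$ be
the path with this edge removed. Put $d_\stt=d_{\mu\to\la}d_{\stt^-}$, starting
from $1$ for the trivial path. By (T2) and induction, the vectors
$m_\stt=g_\la d_\stt$ form a basis of $\Delta(\la)$. Hence
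$m_{\sts\stt}=d_\sts^*m_\la d_\stt$ is a cellular basis, and we work with this
one.

Let $\phi_r:A_r^K\to Q_r^K$ be surjective homomorphisms with
$\ker\phi_r\subseteq\ker\phi_{r+1}$, and let some vertices be designated
permissible. A path is permissible if all its vertices are. The first
non-permissible vertex of a path is called \emph{marginal}. Following
\cite[Definition 2.1]{BEG}, we assume:
\begin{enumerate}[label=(Q\arabic*)]
\item The vertex at level $0$ is permissible, and every permissible vertex is
the end of a permissible path.
\item For each marginal $\mu$ at level $k$ there is $\beta_\mu\in A_k^K$ such
that $\bb_\mu=m_\mu\beta_\mu$ lies in $A_k\cap\ker\phi_k$ and
$\bb_\mu\equiv m_\mu\pmod{A_k^{\rhd\mu}}$.
\item $\dim Q_r^K$ is the number of permissible pairs of paths of length $r$.
\end{enumerate}
Let $I_r$ be the ideal of $A_r$ generated by the $\bb_\mu$ of level at most
$r$. Put $a_\stt=d_\stt$ if $\stt$ is permissible, $a_\stt=\beta_\la d_\stt$ if
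$\stt^-$ is permissible but $\stt$ is not, and
$a_\stt=d_{\mu\to\la}a_{\stt^-}$ otherwise.

\begin{thm}\label{towers}
The ideal $I_r$ is $*$-stable, and {\rm(S1)} and {\rm(S2)} hold for
$A_r\to\phi_r(A_r)$ with $I=I_r$ and $\mm_\stt=g_\la a_\stt$. Thus all the
conclusions of Proposition~\ref{split} hold. The elements
$a_\sts^*m_\la a_\stt$ form a system of lifts over $K$, and also over $S$
whenever they lie in $A_r$.
\end{thm}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $\stt$ be
non-permissible. Repeated use of (T3) gives $m_\la a_\stt\in I_r$. This element
is congruent to $g_\la\boxtimes\mm_\stt$, and $g_\la$ generates $\Delta(\la)$.
So for every $x\in\Delta(\la)$ the element $x\boxtimes\mm_\stt$ is congruent
over $K$ to an element of $I_r$. Taking $x=m_\sts$ shows that $\mm_\stt$ has
coefficients in $S$, and hence $x\boxtimes\mm_\stt\in I_r+A_r^{\rhd\la}$.

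By (Q2) and \eqref{box} we have $g_\mu\beta_\mu=g_\mu$ for marginal $\mu$.
Therefore $\mm_\stt=g_\la d_{\mu\to\la}a_{\stt^-}$ for every path, and so
$\mm_\stt$ lifts $\mm_{\stt^-}$ in the filtration (T2). This is clear over $K$,
and follows over $S$ because the subquotients are free. By induction the
$\mm_\stt$ form a basis of $\Delta(\la)$.

Suppose that $\stt$ is permissible and $\sts$ is not. Then $\la$ is
permissible, so $\sts$ becomes non-permissible before level $r$, and
$m_\la a_\sts\in A_rI_{r-1}A_r$. This ideal is $*$-stable by induction, so
$a_\sts^*m_\la a_\stt\in I_r$. We have now proved (S1), and also that the
$a_\sts^*m_\la a_\stt$ form a system of lifts over $K$. The spanning statement
of Proposition~\ref{split} and (Q3) give (S2). Finally, $*$ permutes the
non-permissible $a_\sts^*m_\la a_\stt$, which form a basis of $\ker\phi_r$.
Hence $I_r=A_r\cap\ker\phi_r$ is $*$-stable.
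\end{proof}

\begin{rmk}\label{counter}
This is \cite[Theorem 2.7]{BEG}, except that the $a_\sts^*m_\la a_\stt$ are
there asserted always to lie in $A_r$. This does not follow from the axioms.
Take $A_r=\ZZ^3$ for $r\ge1$, with trivial involution and with cell generators
$(0,0,1)\rhd(0,1,2)\rhd(1,0,0)$, of which only the last is permissible. Take
all $d_{\mu\to\la}=1$, let $\phi_r$ be the first projection, and let the
elements $\bb_\mu$ be $(0,0,1)$ and $(0,1,1)$. All the axioms of \cite{BEG}
hold, but for $m_\mu=(0,1,2)$ we get
$\beta_\mu^*m_\mu\beta_\mu=(0,1,\frac12)$.
\end{rmk}

\section{The Murphy elements of the Brauer algebra}\label{s:murphy}

\subsection{Brauer diagrams}
Fix $\delta\in S$. Let $B(k,r)$ be the free $S$-module on the perfect matchings
of $k$ top vertices and $r$ bottom vertices. The product $ab$ places $a$ over
$b$ and replaces each closed loop by $\delta$. We write $\otimes$ for
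juxtaposition and $*$ for reflection in a horizontal line. The Brauer algebra
is $B_r=B_r(S;\delta)=B(r,r)$. It contains the symmetric group $\Sym_r$, with
simple transpositions $s_j$. An \emph{arc} is a strand with both ends in the
same row. We write $\cap\in B(0,2)$ and $\cup\in B(2,0)$ for the two
one-arc diagrams, and $1_k$ for the identity of $B_k$, omitting $k$ when it is
clear.

Fix a sign $\eps$, which will be $1$ in the orthogonal case and $-1$ in the
symplectic case. For a permutation $w$ of length $\ell(w)$, put
$\hat w=(-\eps)^{\ell(w)}w$. Number the boxes of a partition $\la$ of $k$ down
successive columns, let $\la'_1,\la'_2,\dots$ be the column lengths, and let
$\Sym_{\la'}\subseteq\Sym_k$ be the column stabilizer. Define
\[
y_\la=\sum_{w\in\Sym_{\la'}}\hat w.
\]
Suppose that $\la$ is obtained from $\mu$ by adding a box, which lies in row
$i$ and has number $j$. Put
\[
d_{\mu,\la}=\hat s_j\hat s_{j+1}\cdots\hat s_{k-1},\qquad
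u_{\mu,\la}=d_{\mu,\la}^*\,
(1+\hat s_{j-1}+\hat s_{j-1}\hat s_{j-2}+\dots+\hat s_{j-1}\cdots\hat s_{j-i+1}).
\]
Up to sign, $d_{\mu,\la}$ joins top vertex $j$ to bottom vertex $k$ and keeps
the other strands in order. The sum in brackets runs over coset representatives
for the stabilizer of $j$ in $\Sym_{\la'}$. Therefore
\begin{equation}\label{coset}
(y_\mu\otimes1)\,u_{\mu,\la}=d_{\mu,\la}^*\,y_\la.
\end{equation}

\subsection{Paths and branching factors}
A \emph{path} $\stt$ of length $r$ starts at the empty partition and takes $r$
steps, each of which adds or removes one box. Its \emph{shape} is its last
partition, and $\stt^-$ is the path with the last step deleted. Order the
shapes of paths of length $r$ by putting $\mu\rhd\la$ if $|\mu|<|\la|$, or if
$|\mu|=|\la|$ and $\mu'$ strictly dominates $\la'$.

For a step $\mu\to\la$, define $D_{\mu\to\la}$ and $U_{\mu\to\la}$ in
$B(|\la|,|\mu|+1)$ by
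\[
\begin{array}{lll}
D_{\mu\to\la}=d_{\mu,\la}, & U_{\mu\to\la}=u_{\mu,\la}^*
&\text{if a box is added},\\[3pt]
D_{\mu\to\la}=(1_{|\la|}\otimes\cap)(u_{\la,\mu}\otimes1),\quad
& U_{\mu\to\la}=(1_{|\la|}\otimes\cap)(d_{\la,\mu}^*\otimes1)\quad
&\text{if a box is removed}.
\end{array}
\]
In both cases \eqref{coset} gives
\begin{equation}\label{compat}
y_\la D_{\mu\to\la}=U_{\mu\to\la}(y_\mu\otimes1).
\end{equation}

\begin{defn}
For the trivial path let $D_\stt=1_0$. For a path of length $r$ with last step
$\mu\to\la$, let $D_\stt=D_{\mu\to\la}(D_{\stt^-}\otimes1)\in B(|\la|,r)$. The
\emph{Murphy elements} of $B_r$ are
\[
m_{\sts\stt}=D_\sts^*\,y_\la D_\stt
\qquad(\sts,\stt\text{ of length $r$ and of the same shape }\la).
\]
\end{defn}

No diagram in $D_\stt$ has a top arc. So no loops are formed, and the
$m_{\sts\stt}$ have integer coefficients independent of $\delta$.

\begin{rmk}\label{same}
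These are exactly the elements of \cite[Section 5]{BEG}: the dual Murphy basis
if $\eps=1$, and the Murphy basis, with all partitions conjugated, if
$\eps=-1$. Indeed, for $\la$ at level $r$ put
$C_\la=1_{|\la|}\otimes\cap^{\otimes l}$, where $r=|\la|+2l$. The cell
generator used there is $C_\la^*y_\la C_\la$. The branching factor used there
for $\mu\to\la$ is $\bar d=(c\otimes1)(C_\mu^*C_\mu\otimes1)$, where $c$ is
$d_{\mu,\la}$ if a box is added and $u_{\la,\mu}$ if a box is removed.
Straightening a zigzag gives
\begin{equation}\label{translate}
C_\la\bar d=D_{\mu\to\la}(C_\mu\otimes1).
\end{equation}
Thus $C_\la$ times the product of these branching factors along $\stt$ is
$D_\stt$. The partial orders also agree.
\end{rmk}

\begin{lem}\label{count}
The number of pairs $(\sts,\stt)$ of length $r$ and equal shape is $(2r-1)!!$,
the rank of $B_r$.
\end{lem}

\begin{proof}
We recall the standard argument \cite{St}. Let $X_+$ and $X_-$ be the operators
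on formal sums of partitions which add and remove a box in all possible ways,
and let $X=X_++X_-$. A partition has one more addable box than removable boxes,
so $X_-X-XX_-=1$. Hence $X_-X^k\varnothing=kX^{k-1}\varnothing$, and the
coefficient $c_k$ of $\varnothing$ in $X^k\varnothing$ satisfies
$c_{k+1}=kc_{k-1}$. The number of pairs is $c_{2r}$.
\end{proof}

\section{The action of the Murphy elements on tensor space}\label{s:tensor}

\subsection{Forms and weights}
Let $n\ge1$, with $n$ even if $\eps=-1$. Let $V=V_n$ be the free $S$-module with
basis $v_1,\dots,v_n$, and write $\bar k=n+1-k$. The \emph{standard form} has
$[v_k,v_{\bar k}]=1$ for $k\le\bar k$ and $[v_k,v_{\bar k}]=\eps$ for
$k>\bar k$, its other values on basis vectors being zero. Put
$\omega=\sum_k[v_k,v_{\bar k}]\,v_{\bar k}\otimes v_k$.

We use the following fact, due to Brauer \cite{Br} and stated in this form in
\cite[Theorem 3.4]{LZ}. For $\delta=\eps n$, there are linear maps $\Phi=\Phi_n$
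from $B(k,r)$ to the maps $V^{\otimes k}\to V^{\otimes r}$, compatible with
products and with $\otimes$, such that
\[
\Phi(\cup):x\otimes y\mapsto[x,y],\qquad
\Phi(\cap):1\mapsto\omega,\qquad
\Phi(s_1):x\otimes y\mapsto\eps\,y\otimes x.
\]
The matrices have integer entries, so the statement over $\mathbb C$ implies it
over every $S$. We regard tensors as row vectors in the basis of tensor
monomials, and write $xa$ for $x\Phi(a)$. The maps $\Phi(a)$ commute with
isometries of $V$, and $\hat w$ acts as $\sgn(w)$ times a place permutation.
Since $\Phi(\cap)=\eps\,\Phi(\cup)\tr$, we have
\begin{equation}\label{transpose}
\Phi(a^*)=\eps^{(r-k)/2}\,\Phi(a)\tr\qquad(a\in B(k,r)).
\end{equation}

For $k<\bar k$, let $\wt v_k=-\wt v_{\bar k}$ be the $k$th unit vector of
$\ZZ^{\lfloor n/2\rfloor}$. If $k=\bar k$, let $\wt v_k=0$. Weights add under
$\otimes$, and each $\Phi(a)$ preserves them, so its matrix has one block for
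each weight. Write $\nu\le\nu'$ if $\nu_1+\dots+\nu_i\le\nu'_1+\dots+\nu'_i$ for
all $i$. Then $\wt v_1>\wt v_2>\dots>\wt v_n$.

Let $\la$ have at most $n$ rows, and let $F$ be a filling of $\la$ by numbers
in $\{1,\dots,n\}$ which increases strictly down columns. Let $e_F$ be the
tensor monomial obtained by reading $F$ down successive columns, and put
$v_F=e_Fy_\la$. Thus $v_F$ is a tensor product of wedges, one for each column.
For the filling with $i$ throughout row $i$ we write $e_\la$ and $v_\la$, so
that
\[
v_\la=(v_1\wedge\dots\wedge v_{\la'_1})\otimes
(v_1\wedge\dots\wedge v_{\la'_2})\otimes\cdots.
\]

\begin{lem}\label{block}
Let $r=|\la|+2l$ and $a,b\in B(|\la|,r)$. Then
\begin{equation}\label{sumF}
\Phi(a^*y_\la b)=\eps^l\sum_F(v_Fa)\tr(v_Fb).
\end{equation}
The block of weight $\nu$ is zero unless $\nu\le\wt v_\la$, and the block of
weight $\wt v_\la$ is $\eps^l(v_\la a)\tr(v_\la b)$.
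\end{lem}

\begin{proof}
The matrix of the antisymmetrizer is $\Phi(y_\la)=\sum_Fv_F\tr v_F$, as one
sees column by column. Now use \eqref{transpose}. Every $v_F$ other than
$v_\la$ has weight strictly less than $\wt v_\la$.
\end{proof}

\subsection{Leading terms}
The \emph{letter} of a step is $i$ if it adds a box in row $i$, and $\bar\imath$
if it removes a box from row $i$. The following is the key computation.

\begin{lem}\label{lead}
Let $\mu\to\la$ be a step with letter $\ell$, between partitions with at most
$n$ rows. Then
\[
v_\la D_{\mu\to\la}\in\pm\,v_\mu\otimes v_\ell
+\sum_{k<\ell}V^{\otimes|\mu|}\otimes v_k.
\]
\end{lem}

\begin{proof}
Suppose that a box is added in row $i$. Up to sign, $D_{\mu\to\la}$ moves the
last tensor factor of the column containing this box to the far right. The
claim follows from the expansion of that column,
\[
v_1\wedge\dots\wedge v_i=\sum_{k\le i}(-1)^{i-k}
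(v_1\wedge\dots\wedge\widehat{v_k}\wedge\dots\wedge v_i)\otimes v_k.
\]
Suppose that a box is removed from row $i$. By \eqref{compat},
\[
v_\la D_{\mu\to\la}=e_\la U_{\mu\to\la}(y_\mu\otimes1)
=\sum_k\pm\,(e^{(k)}y_\mu)\otimes v_{\bar k},
\]
where $e^{(k)}$ is $e_\mu$ with the factor in the removed box replaced by
$v_k$. For $k<i$ that column has a repeated entry, so $e^{(k)}y_\mu=0$. The
term $k=i$ is $\pm v_\mu\otimes v_{\bar\imath}$, and for $k>i$ we have
$\bar k<\bar\imath$.
\end{proof}

\begin{defn}
A partition $\la$ is \emph{$n$-permissible} if $\la'_1\le n/2$ when $\eps=-1$,
and if $\la'_1+\la'_2\le n$ when $\eps=1$. A path is $n$-permissible if all its
partitions are. For such a path, of shape $\la$, put $h_\stt=v_\la D_\stt$.
\end{defn}

If the last step of $\stt$ has letter $\ell$, then Lemma~\ref{lead} gives
\begin{equation}\label{hrec}
h_\stt\in\pm\,h_{\stt^-}\otimes v_\ell
+\sum_{k<\ell}V^{\otimes(r-1)}\otimes v_k.
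\end{equation}

\begin{prop}\label{indep}
If $\eps=1$ and $n$ is even with $n<2r$, assume that $2$ is not a zero divisor
in $S$. Then:
\begin{enumerate}[label={\rm(\arabic*)}]
\item The tensors $h_\stt$, for all $n$-permissible paths of length $r$, are
linearly independent.
\item The matrices $\Phi_n(m_{\sts\stt})$, for $n$-permissible pairs, are
linearly independent.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use induction on $r$, starting from $r=0$. Consider first a nontrivial
relation $\sum c_\stt h_\stt=0$ among paths of a single shape. Let $\ell$ be
the largest last letter of a path with $c_\stt\ne0$. By \eqref{hrec}, the
component in $V^{\otimes(r-1)}\otimes v_\ell$ gives
$\sum\pm c_\stt h_{\stt^-}=0$, summed over the paths with last letter $\ell$.
The paths $\stt^-$ are distinct, so this contradicts the induction hypothesis.

It remains to separate different shapes. If $\la'_1\le n/2$, then $h_\stt$ has
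weight $\la$. Otherwise $\eps=1$ and $n<2r$, and the weight is the partition
$\la^\circ$ obtained by shortening the first column to length
$n-\la'_1\ge\la'_2$. So two shapes of the same weight must be of the form $\la$
and $\la^\circ$. Their sizes have the same parity, so $n$ is even. Let $\tau$ be
the isometry which exchanges $v_{n/2}$ and $v_{n/2+1}$ and fixes the other
basis vectors. The first column of $v_\la$ involves both of these vectors. Its
other columns, and all the columns of $v_{\la^\circ}$, involve neither. Hence
$\tau$ acts as $-1$ on the $h_\stt$ of shape $\la$, and as $1$ on those of shape
$\la^\circ$. Since $2$ is not a zero divisor, every relation splits into
relations of a single shape.

(2) Given a nontrivial relation $\sum c_{\sts\stt}\Phi(m_{\sts\stt})=0$, let
$\nu$ be maximal among the weights $\wt v_\la$ of the shapes which occur. By
Lemma~\ref{block}, the block of weight $\nu$ is
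$\sum\pm c_{\sts\stt}h_\sts\tr h_\stt$, summed over the shapes of weight $\nu$.
This is nonzero by (1), a contradiction.
\end{proof}

\subsection{Cellularity of the Murphy basis}
Fix $r$. Call $n$ \emph{large} if $n\ge2r$, still with $n$ even when $\eps=-1$.
For large $n$, every path of length $r$ is $n$-permissible, $\wt v_\la=\la$,
and Proposition~\ref{indep} holds over every ring. In this subsection $\delta$
is an indeterminate, which is specialized to $\eps n$ whenever we act on $V_n$.
Note that a polynomial identity in $\delta$ which holds for all large $n$ holds
identically.

The first assertion below is due to Enyang and Goodman \cite{En,EG}. We obtain
it here from Proposition~\ref{indep}.

\begin{prop}\label{murphy}
The Murphy elements form a cellular basis of $B_r(\ZZ[\delta];\delta)$.
Moreover, let $\la$ be the shape of a path of length $r$. For each
$a\in B(|\la|,r)$ with coefficients in $\QQ[\delta]$, there are polynomials
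$c_\stt(a)\in\QQ[\delta]$, indexed by the paths of shape $\la$, such that
\begin{align}
v_\la a&=\sum_\stt c_\stt(a)\,h_\stt\quad\text{for all large }n,\label{exp1}\\
a^*y_\la b&\equiv\sum_{\sts,\stt}c_\sts(a)\,c_\stt(b)\,m_{\sts\stt}
\pmod{B_r^{\rhd\la}}\quad\text{for all such }a,b.\label{exp2}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{count}, the matrix expressing the Murphy elements in terms of
diagrams is a square integer matrix. By Proposition~\ref{indep} for a large
$n$, it is nonsingular modulo every prime. Its determinant is therefore
$\pm1$, and the Murphy elements form a basis.

Write $a^*y_\la b=\sum c_{\sts\stt}m_{\sts\stt}$, summed over all shapes, and
specialize at a large $n$. If $\mu$ is maximal for $\le$ among the shapes which
occur, then the right side has a nonzero block of weight $\mu$, as in the proof
of Proposition~\ref{indep}(2). Lemma~\ref{block}, applied to the left side,
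gives $\mu\le\la$. So every shape which occurs is $\le\la$, first at each large
$n$ and then over $\QQ[\delta]$. Note that $\mu<\la$ implies $\mu\rhd\la$.
Comparing the blocks of weight $\la$ now gives
\begin{equation}\label{compare}
(v_\la a)\tr(v_\la b)=\sum_{\sts,\stt\text{ of shape }\la}
c_{\sts\stt}\,h_\sts\tr h_\stt.
\end{equation}
First take $a=D_\stu$ for one fixed path $\stu$ of shape $\la$. As the $h_\sts$
are independent, \eqref{compare} gives $v_\la b=\sum_\stt c_{\stu\stt}h_\stt$.
This defines polynomials $c_\stt(b)$ satisfying \eqref{exp1}. For general $a$,
\eqref{compare} then gives $c_{\sts\stt}=c_\sts(a)c_\stt(b)$ at every large
$n$, and hence identically. This proves \eqref{exp2}.

By \eqref{exp1}, $c_\stu(D_\sts)$ is $1$ if $\stu=\sts$ and $0$ otherwise. So
for $x\in B_r$, \eqref{exp2} gives
\[
m_{\sts\stt}\,x=D_\sts^*y_\la(D_\stt x)\equiv
\sum_\stu c_\stu(D_\stt x)\,m_{\sts\stu}\pmod{B_r^{\rhd\la}}.
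\]
The coefficients do not depend on $\sts$, and they lie in $\ZZ[\delta]$ because
the Murphy elements form a basis over that ring. Finally,
$m_{\sts\stt}^*=m_{\stt\sts}$.
\end{proof}

\section{The Brauer algebra on symplectic and orthogonal tensor space}
\label{s:kernel}

From now on we fix the dimension $N\ge1$ of the space of interest, with $N$
even if $\eps=-1$, and ``permissible'' means $N$-permissible. The letter $n$
denotes an auxiliary large dimension.

\subsection{Diagrammatic Pfaffians and minors}
If $\eps=-1$, let $\bb\in B_{N/2+1}$ be the sum of all diagrams, and put
$\mathcal G=\{\bb\}$.

If $\eps=1$, let $p+q=N+1$. In a diagram on $p+q$ strands, let $X$ consist of
the first $p$ top vertices and the last $q$ bottom vertices, and let $Y$ be its
complement. The diagrams in which every strand joins $X$ to $Y$ are the
$(p,q)$-walled diagrams. Each is a bijection $X\to Y$, and has a sign relative
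to the identity diagram. Let $\dd_{p,q}$ be their signed sum, and put
$\mathcal G=\{\dd_{p,q}\mid p+q=N+1\}$.

In either case, let $I_r$ be the ideal of $B_r$ generated by the elements
$\mathfrak g\otimes1$ with $\mathfrak g\in\mathcal G$. It is zero if these
elements have more than $r$ strands. Since $\mathfrak g^*=\mathfrak g$, we have
$I_r^*=I_r$. The next lemma is classical.

\begin{lem}\label{vanish}
$\Phi_N(\mathfrak g)=0$ for all $\mathfrak g\in\mathcal G$.
\end{lem}

\begin{proof}
It suffices to work over $\ZZ$. Bend the top vertices of $\mathfrak g$ down to
the bottom row by composing with nested arcs. This operation can be undone by
composing with further arcs, so it suffices to show that the resulting tensor
is zero. For $\bb$, the bent element is fixed by all permutations, so the
tensor is antisymmetric in all its $N+2$ places. For $\dd_{p,q}$, the tensor is
antisymmetric in the $N+1$ places of $X$. As $V_N$ has rank $N$, it is zero in
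both cases.
\end{proof}

Let $\mu$ be \emph{marginal}, that is, the first non-permissible partition on
some path. Then $\mu'_1=N/2+1$ if $\eps=-1$, and $\mu'_1+\mu'_2=N+1$ if
$\eps=1$. Define
\[
\bb_\mu=\bb\otimes y_{\rho}\quad(\eps=-1),\qquad
\bb_\mu=\dd_{\mu'_1,\mu'_2}\otimes y_{\rho}\quad(\eps=1),
\]
where $\rho$ is $\mu$ with its first column, respectively its first two
columns, deleted. Then $\bb_\mu-y_\mu$ is a combination of diagrams with a top
arc, and $\hat w\,\bb_\mu=\bb_\mu$ for $w\in\Sym_{\mu'}$. Hence
\begin{equation}\label{beta}
y_\mu\beta_\mu=\bb_\mu,\qquad\text{where }\beta_\mu=\bb_\mu/|\Sym_{\mu'}|.
\end{equation}
Suppose that $|\mu|\le r$ and $n$ is large. The form on $V_n$ vanishes on the
span of $v_1,\dots,v_r$, so every diagram with a top arc kills $e_\mu$.
Therefore, in $V_n^{\otimes|\mu|}$,
\begin{equation}\label{fix}
v_\mu\beta_\mu=e_\mu\bb_\mu=e_\mu y_\mu=v_\mu.
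\end{equation}

\subsection{The modified Murphy basis}
For a path $\stt$ of length $r$ and shape $\la$, define $a_\stt\in B(|\la|,r)$
over $\QQ[\delta]$ by
\[
a_\stt=\begin{cases}
D_\stt&\text{if $\stt$ is permissible},\\
\beta_\la D_\stt&\text{if $\stt^-$ is permissible and $\stt$ is not},\\
D_{\mu\to\la}(a_{\stt^-}\otimes1)&\text{otherwise},
\end{cases}
\]
where $\mu\to\la$ is the last step. Put
\[
\mm_\stt=\sum_\stu c_\stu(a_\stt)\,m_\stu,\qquad
\mm_{\sts\stt}=a_\sts^*\,y_\la\,a_\stt.
\]
By \eqref{exp2}, $\mm_{\sts\stt}\equiv\mm_\sts\boxtimes\mm_\stt$ modulo
$B_r^{\rhd\la}$. If $\stt$ is not permissible, then \eqref{beta} and repeated
use of \eqref{compat} give
\begin{equation}\label{factor}
y_\la a_\stt=f\,(\mathfrak g\otimes1)\,g,
\end{equation}
where $\mathfrak g\in\mathcal G$, the elements $f\in B(|\la|,j)$ and
$g\in B(j,r)$ have integer coefficients, and $r-j$ is even and nonnegative.
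Explicitly, $j=|\mu|+r-k$ if the marginal partition $\mu$ of $\stt$ is reached
at step $k$.

\begin{lem}\label{S1}
Condition {\rm(S1)} holds for $B_r(\ZZ[\delta];\delta)$, the ideal $I_r$ and
the vectors $\mm_\stt$.
\end{lem}

\begin{proof}
Clearly $\mm_\stt=m_\stt$ for permissible $\stt$. Let $\stt$ be
non-permissible. For $x\in B_j$ with $j\ge1$, straightening a zigzag gives
\[
x=(1_j\otimes\cap)(x\otimes1_2)(1_{j-1}\otimes\cup\otimes1_1).
\]
So we may increase $j$ to $r$ in \eqref{factor}, and it follows that
$D_\sts^*y_\la a_\stt\in I_r$ for every $\sts$ of shape $\la$. By
\eqref{exp2}, this element is congruent to $m_\sts\boxtimes\mm_\stt$. Thus
$\mm_\stt$ has coefficients in $\ZZ[\delta]$, and
$x\boxtimes\mm_\stt\in I_r+B_r^{\rhd\la}$ for all $x\in\Delta(\la)$. Applying
$*$ gives the same for $\mm_\stt\boxtimes x$.

It remains to show that the $\mm_\stt$ form a basis. Let $n$ be large, and
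order tensor monomials lexicographically, reading from the right. By
\eqref{hrec}, the largest monomial in $h_\stt$ is
$v_{\ell_1}\otimes\dots\otimes v_{\ell_r}$, with coefficient $\pm1$, where
$\ell_1,\dots,\ell_r$ are the letters of $\stt$. These letters determine
$\stt$, because $1<\dots<r<\bar r<\dots<\bar1$. We obtain a total order on
paths, independent of $n$.

By Lemma~\ref{lead} and \eqref{fix}, the tensors $v_\la a_\stt$ satisfy the
recursion \eqref{hrec} too, with the same signs. So $v_\la a_\stt$ and $h_\stt$
have the same leading term. By \eqref{exp1}, $c_\stt(a_\stt)=1$ and
$c_\stu(a_\stt)=0$ for $\stu>\stt$, at every large $n$ and hence identically.
The transition matrix from $\{m_\stt\}$ to $\{\mm_\stt\}$ is therefore
unitriangular.
\end{proof}

\begin{lem}\label{integral}
At $\delta=\eps N$, the elements $\mm_{\sts\stt}$ have integer coefficients.
They form a system of lifts for $\Phi_N$.
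\end{lem}

\begin{proof}
Let $n$ be large. The tensors $v_Fa_\stt=e_F(y_\la a_\stt)$ are integral by
\eqref{factor}, so $\Phi_n(\mm_{\sts\stt})$ is an integer matrix by
\eqref{sumF}. By Propositions \ref{indep} and \ref{murphy}, $\Phi_n$ is
injective on $B_r$ modulo every prime. Hence $\mm_{\sts\stt}$ has integer
coefficients at $\delta=\eps n$: otherwise, multiplying by their least common
denominator would produce a nonzero element of the kernel modulo some prime.

The coefficients are polynomials $P\in\QQ[\delta]$. Choose a positive integer
$M$ with $MP\in\ZZ[\delta]$, and a large $n\equiv N\pmod{2M}$. Then
$P(\eps N)-P(\eps n)\in\ZZ$, so $P(\eps N)\in\ZZ$.

For a permissible pair, $\mm_{\sts\stt}=m_{\sts\stt}$. For any other pair,
$\Phi_N(\mm_{\sts\stt})=0$ by \eqref{factor}, Lemma~\ref{vanish} and
\eqref{transpose}. The congruence
$\mm_{\sts\stt}\equiv\mm_\sts\boxtimes\mm_\stt$ holds over $\QQ$, and so over
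$\ZZ$ since both sides are integral.
\end{proof}

\begin{rmk}
The $\mm_{\sts\stt}$ are the modified elements of \cite{BEG}. A different
solution $\beta_\mu$ of \eqref{beta} is used there, but $y_\la a_\stt$ does not
depend on this choice, by \eqref{compat}. Neither does
$\mm_{\sts\stt}=a_\sts^*(y_\la a_\stt)=(y_\la a_\sts)^*a_\stt$, and
\eqref{translate} completes the identification. Denominators cannot be avoided
in \eqref{beta}, even in the orthogonal case (contrary to
\cite[Lemma 8.8]{BEG}). For example, a diagram with two top arcs has an even
coefficient in $y_{(2,2)}x$ whenever $x$ is integral, while $\dd_{2,2}$
contains such diagrams with coefficient $\pm1$.
\end{rmk}

\subsection{Bases over the integers and over fields}
We can now prove the cellular second fundamental theorem.

\begin{thm}\label{main}
Let $V$ be one of the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item The module $V_N$ with its standard form, over a commutative ring $S$
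(for example $\ZZ$). If $\eps=1$ and $N$ is even, assume that $2$ is not a zero
divisor in $S$.
\item An $N$-dimensional space over a field $S$, with any non-degenerate form
which is alternating $(\eps=-1)$ or symmetric $(\eps=1)$. In the symmetric
case, assume that the characteristic is not $2$.
\end{enumerate}
Let $\Phi:B_r(S;\eps N)\to\End(V^{\otimes r})$ be Brauer's homomorphism. Then:
\begin{enumerate}[label={\rm(\arabic*)}]
\item The image of $\Phi$ is a cellular algebra with basis
\[
\{\Phi(m_{\sts\stt})\mid\sts\text{ and }\stt\text{ are permissible}\},
\]
with respect to the involution induced by $*$ and the order $\unrhd$ on
permissible shapes.
\item The $\mm_{\sts\stt}$ form a cellular basis of $B_r(S;\eps N)$ equivalent
to the Murphy basis, and $\ker\Phi$ has basis
\[
\{\mm_{\sts\stt}\mid\sts\text{ or }\stt\text{ is not permissible}\}.
\]
\item If $\eps=-1$, then $\ker\Phi$ is zero for $r\le N/2$, and is generated as
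an ideal by $\bb$ for $r>N/2$. If $\eps=1$, then $\ker\Phi$ is zero for
$r\le N$, and is generated by the $\dd_{p,q}$ with $p+q=N+1$ for $r>N$.
\end{enumerate}
In particular, the image is obtained from the image over $\ZZ$ by extension of
scalars, and its isomorphism type does not depend on the choice of form.
\end{thm}

\begin{proof}
In case (a), $I_r\subseteq\ker\Phi$ by Lemma~\ref{vanish}. Condition (S1)
follows from Lemma~\ref{S1} by specialization, and (S2) is
Proposition~\ref{indep}(2) with $n=N$. The $\mm_{\sts\stt}$ form a system of
lifts by Lemma~\ref{integral}. So (1)--(3) follow from
Proposition~\ref{split}.

In case (b), the form becomes isometric to the standard one over the algebraic
closure of $S$. The kernel of $\Phi$ is unchanged by an isometry and commutes
with field extension, so $\ker\Phi=I_r$. Statements (1)--(3) depend only on
this kernel, and so they follow from case (a). The last assertion holds because
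the image is $B_r(S;\eps N)/I_r$ in every case.
\end{proof}

\end{document}
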